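\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{cite}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\val}[1]{\langle #1\rangle}

\begin{document}

\title{A Linear Gap Between the Minimum Distance and the Bose Distance of BCH Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
For every prime power $q$ and every $m\geq 31$, we give an explicit $q$-ary primitive narrow-sense BCH code of length $n=q^m-1$ whose minimum distance exceeds its Bose distance by more than $q^{-28}n$. For fixed $q$, the largest gap between the two distances therefore has order $n$, whereas the largest gaps known before had order $n^{1/3}$. We also show that, for large $n$, every binary Bose distance lies within $\varepsilon n$ of one whose gap is at least $c(\varepsilon)n$, where $c(\varepsilon)>0$. The proof regards a codeword of small weight as a lacunary polynomial with almost all of its roots in $\F_{q^m}$, and compares $p$-adic power sums of these roots.
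\end{abstract}

\section{Introduction}
The cyclic codes discovered by Hocquenghem \cite{Hocquenghem1959} and by Bose and Ray-Chaudhuri \cite{BoseRayChaudhuri1960}, now called BCH codes, come with a lower bound on their minimum distance that is built into their definition. How accurate this bound is has been a basic question in algebraic coding theory ever since; see \cite[Ch.~9]{MacWilliamsSloane1977} and \cite{Charpin1998}. This paper concerns the worst case of that question for primitive narrow-sense codes.

Let $q$ be a power of a prime $p$, let $m\geq2$, put $n=q^m-1$, and fix a primitive element $\beta$ of $\F_{q^m}$. For $2\leq\delta\leq n$, the \emph{primitive narrow-sense} BCH code with \emph{designed distance} $\delta$ is
\begin{equation*}
\C_{(q,m,\delta)}=\Bigl\{(c_0,\ldots,c_{n-1})\in\F_q^n:\ \sum_{i=0}^{n-1}c_i\beta^{ia}=0\ \text{ for }1\leq a\leq\delta-1\Bigr\}.
\end{equation*}
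Several values of $\delta$ can give one and the same code, and the greatest of them is its \emph{Bose distance} $d_B$. The BCH bound says that the minimum distance $d$ is at least $d_B$. We measure the worst error in this bound by
\begin{equation*}
\Gamma_q(m)=\max_{2\leq\delta\leq n}\Bigl(d\bigl(\C_{(q,m,\delta)}\bigr)-d_B\bigl(\C_{(q,m,\delta)}\bigr)\Bigr).
\end{equation*}

The equality $d=d_B$ is known for many families, both classical \cite{Berlekamp1970,KasamiLin1972,AugotSendrier1994} and recent \cite{Li2017,ChenEtAl2026,ZhengGood2026,XieEtAl2026}. Binary codes with $d>d_B$ were found by Kasami and Tokura \cite{KT1969} through weight divisibility, and by Augot, Charpin and Sendrier \cite{ACS1992} through Newton's identities. Charpin \cite{Charpin1998} recorded the conjecture that $d-d_B\leq4$ in the binary case. Zheng, Yang, Zhang, Yan and Xiong \cite{ZYZYX2026} refuted it over every finite field. They used Ax's theorem \cite{Ax1964} to prove that
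\begin{equation}\label{old}
\Gamma_q(m)\geq q^{\lfloor (m-1)/3\rfloor-1}\qquad (m\geq13).
\end{equation}
Zheng \cite{ZhengExact2026} then enlarged their family and found its exact minimum distances; the largest gap in the enlarged family is again the right-hand side of \eqref{old}. As far as we know, no gap of larger order than $n^{1/3}$ has been obtained. The authors of \cite{ZYZYX2026} asked whether faster growth is possible, and how large $\Gamma_q(m)$ is.

We show that the gap can be a fixed positive fraction of the length.

\begin{theorem}\label{mainth}
Let $q$ be a prime power, let $m\geq31$, and let
\begin{equation*}
\delta=q^m-1-q^{m-28}\bigl(q^{27}+q^{26}+q^{16}+q^{13}+q^{11}+q^{10}+1\bigr).
\end{equation*}
Then
\begin{equation}\label{maineq}
d_B(\C_{(q,m,\delta)})=\delta\quad\hbox{and}\quad d(\C_{(q,m,\delta)})>\delta+q^{m-28}.
\end{equation}
Moreover, $q^{m-28}<\Gamma_q(m)<q^{m-1}$.
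\end{theorem}

Thus $\Gamma_q(m)=\Theta(n)$ for each fixed $q$, and the order of the gap in \eqref{maineq} is best possible. These codes have $d/d_B>1+q^{-28}$, so even the asymptotic weakening $d=(1+o(1))d_B$ of Charpin's conjecture is false. The bound in Theorem~\ref{mainth} improves on \eqref{old} for every $m\geq39$.

Theorem~\ref{mainth} is the first case of a more general result, which depends only on the leading $q$-adic digits of $n-\delta$. For $0\leq e\leq n$, let $[e]_q$ be the word formed by the $m$ digits of $e$ in base $q$, with the most significant digit first. We write concatenation of words multiplicatively and compare words of equal length lexicographically. Call a word $U=u_1\cdots u_K$ with digits in $\{0,1\}$ \emph{admissible} if $K\geq2$, $u_1=u_K=1$, and
\begin{equation}\label{adm}
u_{i+1}\cdots u_K\leq u_1\cdots u_{K-i}\quad\text{for all }0\leq i<K.
\end{equation}

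\begin{theorem}\label{general}
Let $q$ be a prime power. Let $U$ be an admissible word of length $K$, let $W=u_1\cdots u_{K-1}0$, and let $j\geq2K^2+K-1$ be an integer. Put
\begin{equation}\label{defP}
P=U\,0^j\,(W0)^{K-1}\,W\,U\,0^j\,1,
\end{equation}
a word of length $\ell=K^2+3K+2j$, and let $m\geq\ell+K+1$. If $[n-\delta]_q$ begins with $P$, then
\begin{equation*}
d(\C_{(q,m,\delta)})>\delta+q^{m-\ell}.
\end{equation*}
If $[n-\delta]_q=P\,0^{m-\ell}$, then in addition $d_B(\C_{(q,m,\delta)})=\delta$.
\end{theorem}

The freedom in the choice of $U$ shows that linear gaps are not confined to one family. For $q=2$, they occur throughout the whole range of Bose distances, and they occur for many codes.

\begin{corollary}\label{dense}
The following statements hold.
\begin{enumerate}
\item Let $k\geq2$ and $m\geq5k^2+6k$. Let $\delta_0$ be the Bose distance of a $q$-ary primitive narrow-sense BCH code of length $n$, and assume that $\frac{q-2}{q-1}n\leq\delta_0<n$. Then some such code of length $n$ satisfies
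\begin{equation*}
|d_B-\delta_0|<2q^{m-k}\quad\hbox{and}\quad d-d_B>q^{m-5k^2-5k+2}.
\end{equation*}
\item For every $\varepsilon>0$ there is a constant $c>0$ such that, for all large $m$, at least $n^{1-\varepsilon}$ distinct binary primitive narrow-sense BCH codes of length $n=2^m-1$ satisfy $d-d_B\geq cn$.
\end{enumerate}
\end{corollary}

Our proof does not use weight divisibility. A codeword of weight close to $\delta$ has a Mattson--Solomon polynomial $f$ with almost all of its roots in $\F_{q^m}$. The first block of zeros in \eqref{defP} forces $f$ to have the shape
\begin{equation*}
f=x^{E}f_U+x^{E-r}f_{WU}+(\text{terms of much lower degree}),
\end{equation*}
where $f_U$ and $f_{WU}$ have small degree. By comparing power sums of the Teichm\"uller lifts of the roots, we show that $f_{WU}/f_U$ is a $q^s$-th power with $s\geq K^2-K$. The middle block of \eqref{defP} then allows us to replace any such $s$ by $s+1$. This is impossible, because $f_{WU}/f_U$ is not constant.

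Some of these ingredients have a history. Lacunary polynomials that split over a finite field were studied by R\'edei \cite{Redei1973}. Newton's identities in characteristic two were used in \cite{ACS1992} to exclude codewords of weight $d_B$ from particular BCH codes. Products of factors $1-at$ modulo a power of $t$, with $a$ in a given finite field, were analyzed through Witt vectors by Lauter \cite{Lauter1999} in her work on ray class fields. Lemma~\ref{key} below is in the same spirit. It tolerates a number of roots outside $\F_{q^m}$ that is proportional to $n$, and this is what makes the gap linear.

Section~\ref{preliminaries} fixes the notation and recalls the standard facts that we need. Section~\ref{sec:auxiliary} proves four lemmas on polynomials and power sums. Section~\ref{mainresult} contains the proofs of the results stated above, and Section~\ref{conclusion} lists what remains open.

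\section{Preliminaries}\label{preliminaries}

\subsection{Words and cyclotomic cosets}
Words have digits in $\{0,1,\ldots,q-1\}$. A word $y=y_1\cdots y_k$ has length $|y|=k$ and value $\val{y}=\sum_{i=1}^k y_iq^{k-i}$. A \emph{factor} of a word is a block of consecutive digits in it.

For $0\leq e\leq n-1$, the word $[qe\bmod n]_q$ is obtained from $[e]_q$ by moving the first digit to the end. Hence the $q$-cyclotomic coset of $e$ modulo $n$ corresponds to the set of cyclic shifts of $[e]_q$. For $2\leq\delta\leq n-1$, the codes $\C_{(q,m,\delta)}$ and $\C_{(q,m,\delta+1)}$ differ exactly when $\delta$ is the least element of its coset. Passing from $\delta$ to $n-\delta$ complements every digit. Therefore
\begin{equation}\label{db}
d_B(\C_{(q,m,\delta)})=\delta\quad\text{if and only if}\quad\text{no cyclic shift of $[n-\delta]_q$ exceeds $[n-\delta]_q$.}
\end{equation}

\subsection{Mattson--Solomon polynomials}
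For $\mathbf{c}=(c_0,\ldots,c_{n-1})\in\F_q^n$, there is a unique polynomial $f=\sum_{e=0}^{n-1}\gamma_ex^e\in\F_{q^m}[x]$ with $f(\beta^i)=c_i$ for all $i$. It is called the \emph{Mattson--Solomon polynomial} of $\mathbf{c}$ \cite{MattsonSolomon1961}. We have $\sum_ic_i\beta^{ia}=-\gamma_{n-a}$ for $1\leq a\leq n$, and $f^q\equiv f\pmod{x^n-1}$. These identities give the following standard facts.

\begin{proposition}\label{MS}
With the above notation, the following statements hold.
\begin{enumerate}
\item $\mathbf{c}\in\C_{(q,m,\delta)}$ if and only if $\deg f\leq n-\delta$.
\item The polynomial $f$ vanishes at exactly $n-\wt(\mathbf{c})$ points of $\F_{q^m}^*$.
\item $\gamma_{qe\bmod n}=\gamma_e^q$ for all $e$. In particular, if $\gamma_e\neq0$, then no cyclic shift of $[e]_q$ exceeds $[\deg f]_q$.
\end{enumerate}
\end{proposition}

We group the terms of $f$ by the leading digits of their exponents. Put $\gamma_n=0$, and for a word $y$ with $|y|\leq m$ define
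\begin{equation}\label{deffy}
f_y=\sum_{|z|=m-|y|}\gamma_{\val{yz}}\,x^{\val{z}}.
\end{equation}
The terms of $f$ whose exponents begin with $y$ then add up to $x^{\val{y}q^{m-|y|}}f_y$.

\subsection{Teichm\"uller lifts}\label{teich}
Let $\F$ be a finite extension of $\F_{q^m}$, and let $\OO$ be the ring of integers of the unramified extension of $\mathbb{Q}_p$ with residue field $\OO/p\OO=\F$. Every $a\in\F$ has a unique lift $\hat a\in\OO$ with $\hat a^{|\F|}=\hat a$. The map $a\mapsto\hat a$ is multiplicative, and $\OO$ has a ring automorphism that sends every $\hat a$ to $\hat a^p$; see \cite[Ch.~II]{Serre1979}.

Given a set $A\subseteq\F^*$ and a function $\mu:A\to\mathbb{Z}$, we write
\begin{equation}\label{defg}
g(t)=\prod_{a\in A}(1-at)^{\mu(a)}=\sum_{N\geq0}g_Nt^N\in\F[[t]]
\quad\hbox{and}\quad
S_N=\sum_{a\in A}\mu(a)\hat a^N\in\OO.
\end{equation}
The automorphism just mentioned sends $S_N$ to $S_{pN}$. Hence, for every power $M$ of $p$,
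\begin{equation}\label{frob}
S_N\equiv0\pmod M\quad\text{if and only if}\quad S_{pN}\equiv0\pmod M.
\end{equation}

\section{Auxiliary results}\label{sec:auxiliary}
We begin with the relations among the polynomials $f_y$ in \eqref{deffy}.

\begin{lemma}\label{words}
Let $f$ be the Mattson--Solomon polynomial of a nonzero vector in $\F_q^n$. Let $s\geq0$, and let $y$ and $y'$ be words of length at most $m-s$.
\begin{enumerate}
\item If $y$ is a factor of $[\deg f]_q$, then $f_y\neq0$. If $y$ exceeds the prefix of $[\deg f]_q$ of length $|y|$, then $f_y=0$.
\item We have
\begin{equation}\label{decomp}
f_y=\sum_{|v|=s}x^{\val{v}}f_{vy}^{\,q^s}.
\end{equation}
\item If $f_{y'}=\varphi^{q^s}f_y$ with $\varphi\in\F_{q^m}(x)$, then $f_{vy'}=\varphi^{q^{s-|v|}}f_{vy}$ for every word $v$ with $|v|\leq s$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y$ is a factor of $[\deg f]_q$, then some cyclic shift of $[\deg f]_q$ begins with $y$, and the corresponding coefficient of $f$ is nonzero by Proposition~\ref{MS}. The second assertion of 1) is clear.

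Let $|v|=s$ and $|z|=m-|y|-s$. Moving the first $s$ digits of $vyz$ to the end gives $yzv$, so $\gamma_{\val{yzv}}=\gamma_{\val{vyz}}^{q^s}$. Since $\val{zv}=\val{v}+q^s\val{z}$, summing over $v$ and $z$ proves 2).

For 3), put $k=|v|$ and expand both sides of $f_{y'}=\bigl(\varphi^{q^{s-k}}\bigr)^{q^k}f_y$ by \eqref{decomp}, with $k$ in place of $s$. The monomials $1,x,\ldots,x^{q^k-1}$ are linearly independent over the field $\F_{q^m}(x^{q^k})$, which contains all $q^k$-th powers. We may therefore compare the coefficients of $x^{\val{v}}$ and take $q^k$-th roots.
\end{proof}

The next lemma is a $p$-adic form of Newton's identities.

\begin{lemma}\label{newton}
Let $g$ and $S_N$ be as in \eqref{defg}, and suppose that $g\equiv1\pmod{t^r}$ with $r\geq1$. Then
\begin{equation}\label{newtoneq}
S_N\equiv-N\,\widehat{g_N}\pmod{pN\OO}\quad\text{for all }1\leq N<2r.
\end{equation}
\end{lemma}

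\begin{proof}
The series $G=\prod_{a\in A}(1-\hat at)^{\mu(a)}$ and $G_0=1+\sum_{N\geq r}\widehat{g_N}\,t^N$ lie in $1+t\OO[[t]]$, and both reduce to $g$ modulo $p$. Hence $G=G_0(1+pB)$ for some $B\in t\OO[[t]]$. Taking formal logarithms over the fraction field of $\OO$ gives
\begin{equation*}
-\sum_{N\geq1}\frac{S_N}{N}t^N=\log G_0+\log(1+pB).
\end{equation*}
Here $\log G_0\equiv G_0-1\pmod{t^{2r}}$. Also $\log(1+pB)\in p\OO[[t]]$, because $p^i/i\in p\mathbb{Z}_p$ for every $i\geq1$, including when $p=2$. Comparing the coefficients of $t^N$ proves the lemma.
\end{proof}

We now come to the main tool. If $r/q^m$ has a small denominator and few elements of $A$ lie outside $\F_{q^m}$, then the terms of $g$ that closely follow $t^r$ have exponents divisible by a large power of $p$.

\begin{lemma}\label{key}
Let $r=r_0q^{m-l}$, where $l$ and $r_0$ are integers with $1\leq l\leq m$ and $1\leq r_0<q^l$. Let $M\geq p$ be a power of $p$ that divides $r$, and let $h$ be a positive integer with
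\begin{equation}\label{size}
M^2q^lh\leq pr.
\end{equation}
Let $g$ be as in \eqref{defg}. Suppose that $g\equiv1\pmod{t^r}$ and $|A\setminus\F_{q^m}|\leq h$. Then $g_{r+k}=0$ whenever $0\leq k<hM$ and $M\nmid k$.
\end{lemma}

\begin{proof}
Let $0\leq k<hM$. By \eqref{size} we have $hM\leq r$, so \eqref{newtoneq} applies to the index $r+k$.

Put $N=r_0+q^lk$. Then $N<q^lhM$, so $NM/p<r$ by \eqref{size}, and hence $g_{NM/p}=0$. Lemma~\ref{newton} shows that $S_{NM/p}\equiv0\pmod M$. Repeated use of \eqref{frob} gives
\begin{equation}\label{small}
S_{r_0+q^lk}\equiv0\pmod M.
\end{equation}

Let $A'=A\setminus\F_{q^m}$, and for $a\in A'$ put $\lambda_a=\mu(a)\bigl(\hat a^{r_0q^m}-\hat a^{r_0}\bigr)$. We have $q^l(r+k)=r_0q^m+q^lk$, and $\hat a^{q^m}=\hat a$ for $a\in\F_{q^m}$. Together with \eqref{small}, this yields
\begin{equation}\label{compare}
S_{q^l(r+k)}=S_{r_0+q^lk}+\sum_{a\in A'}\lambda_a\hat a^{q^lk}\equiv\sum_{a\in A'}\lambda_a\hat a^{q^lk}\pmod M.
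\end{equation}

First take $k=iM$ with $0\leq i<|A'|$, which is allowed because $|A'|\leq h$. Then $M\mid r+k$, so $S_{r+k}\equiv0\pmod M$ by \eqref{newtoneq}. By \eqref{frob} and \eqref{compare},
\begin{equation*}
\sum_{a\in A'}\lambda_a\bigl(\hat a^{q^lM}\bigr)^i\equiv0\pmod M\quad\text{for all }0\leq i<|A'|.
\end{equation*}
The elements $a^{q^lM}$ with $a\in A'$ are distinct, since $q^lM$ is a power of $p$. The Vandermonde determinant of this system is therefore a unit of $\OO$, and so $\lambda_a\equiv0\pmod M$ for all $a\in A'$.

Now \eqref{compare} and \eqref{frob} show that $S_{r+k}\equiv0\pmod M$ for every $k$ with $0\leq k<hM$. If $g_{r+k}\neq0$, then $S_{r+k}$ is $r+k$ times a unit of $\OO$ by \eqref{newtoneq}. In that case $M$ divides $r+k$, and hence $M$ divides $k$.
\end{proof}

The \emph{degree} of a nonzero rational function is the larger of the degrees of its numerator and denominator in lowest terms. Our last lemma recognizes a power from finitely many Taylor coefficients.

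\begin{lemma}\label{power}
Let $M$ be a power of $p$, and let $\psi=\sum_{k\geq0}\psi_kt^k$ be a nonzero element of $\F_{q^m}(t)$ without a pole at $t=0$. If $\psi_k=0$ for all $k\leq2\deg\psi$ with $M\nmid k$, then $\psi$ is an $M$-th power in $\F_{q^m}(t)$.
\end{lemma}

\begin{proof}
Otherwise $\psi=\chi^{p^i}$, where $p^i<M$ and $\chi$ is not a $p$-th power. Since $\F_{q^m}$ is perfect, $\chi'\neq0$. Write $\chi=B_1/B_2$ in lowest terms, so that $B_2(0)\neq0$. The nonzero polynomial $B_1'B_2-B_1B_2'$ has degree at most $2\deg\chi-1$, so $\chi'$ vanishes at $t=0$ to order at most $2\deg\chi-1$. Thus $\chi$ has a nonzero Taylor coefficient at some index $k'\leq2\deg\chi$ with $p\nmid k'$. The index $k=p^ik'$ then satisfies $\psi_k\neq0$, $k\leq2\deg\psi$ and $M\nmid k$, a contradiction.
\end{proof}

\section{Proof of the main results}\label{mainresult}

We prove Theorem~\ref{general} first and then deduce the other statements from it.

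\begin{proof}[Proof of Theorem~\ref{general}]
Step~1 determines the Bose distance. In Step~2 we assume that a codeword of small weight exists and describe its Mattson--Solomon polynomial. Step~3 shows that a quotient of two of its pieces is a high power, and Step~4 derives a contradiction. Note throughout that $U$ and $W$ both begin with $1$, and that $\val{W}=\val{U}-1$.

{\bf Step 1.} Let $X$ be any word of length $m$ that begins with $P\,0^{K+1}$. We claim that every cyclic shift of $X$ starting at one of the positions $2,\ldots,\ell$ is smaller than $X$. This is clear if the shift begins with $0$. In terms of the blocks displayed in \eqref{defP}, the other possibilities are as follows.
\begin{enumerate}
\item The shift starts at digit $i+1$ of a block $W$, where $0\leq i<K$. By \eqref{adm}, its first $K-i$ digits satisfy
$u_{i+1}\cdots u_{K-1}0<u_{i+1}\cdots u_K\leq u_1\cdots u_{K-i}$.
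\item The shift starts at digit $i+1$ of a block $U$, where $1\leq i<K$. By \eqref{adm} and $u_K=1$, its first $K$ digits satisfy
$u_{i+1}\cdots u_K0^i\leq u_1\cdots u_{K-i}0^i<U$.
\item The shift starts at the first digit of the second block $U$. It begins with $U0^j10^{K+1}$, which is smaller than the prefix $U0^jW01$ of $X$.
\item The shift starts at the last digit of $P$. It begins with $10^{K-1}<U$.
\end{enumerate}
This proves the claim. If $X=P\,0^{m-\ell}$, then the shifts starting after position $\ell$ begin with $0$ and are smaller than $X$ as well. The assertion on the Bose distance now follows from \eqref{db}.

{\bf Step 2.} Let $D=n-\delta$, where $[D]_q$ begins with $P$, and put $\Delta=q^{m-\ell}$. Suppose, for a contradiction, that $\C_{(q,m,\delta)}$ contains a nonzero codeword of weight at most $\delta+\Delta$. Let $f$ be its Mattson--Solomon polynomial. By Proposition~\ref{MS}, $f$ has degree at most $D$ and has at least $D-\Delta$ distinct roots in $\F_{q^m}^*$. Hence $D-\Delta\leq\deg f\leq D$, and
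\begin{equation}\label{fewroots}
\text{$f$ has at most $\Delta$ roots in $\overline{\F}_q\setminus\F_{q^m}$.}
\end{equation}
The $\ell$-th digit of $[D]_q$ is $1$, so all integers in $[D-\Delta,D]$ have the same first $\ell-1$ digits. Thus
\begin{equation}\label{prefix}
[\deg f]_q\ \text{ begins with }\ U\,0^j\,(W0)^{K-1}\,W\,U.
\end{equation}
In particular, $f_U$ and $f_{WU}$ are nonzero by Lemma~\ref{words}.

Set
\begin{equation*}
h=q^{m-K-j},\qquad E=\val{U}q^{m-K},\qquad r_0=q^K-\val{U},\qquad r=r_0q^{m-2K}.
\end{equation*}
Then $\val{WU}q^{m-2K}=E-r$. We have $\deg f_U=\deg f-E$. Since $[\deg f]_q$ begins with $U0^jW$ and $\val{W}\leq q^K-2$, it follows that
\begin{equation}\label{degU}
\deg f_U<(q^K-1)q^{m-2K-j}=h-q^{m-2K-j}\leq h-\Delta.
\end{equation}
The summands in \eqref{decomp} have no monomial in common. Taking $y=U$ and $s=K$ there, we obtain
\begin{equation}\label{degWU}
\deg f_U\geq\val{W}+q^K\deg f_{WU}>\deg f_{WU}.
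\end{equation}

We next show that
\begin{equation}\label{lacunary}
f=x^Ef_U+x^{E-r}f_{WU}+R,\qquad\text{where}\quad\deg R<E-r-q^{m-3K-1}.
\end{equation}
Let $\gamma_e\neq0$, and write $[e]_q=y_1y_2y_3z$ with $|y_1|=|y_2|=K$ and $|y_3|=K+1$. No cyclic shift of $[e]_q$ exceeds $[\deg f]_q$, so $y_1\leq U$, $y_2\leq U$ and $y_3\leq U0$. In particular, $\val{y_3}\leq q^{K+1}-2$. The exponent $e$ belongs to $R$ only if $y_1\neq U$ and $y_1y_2\neq WU$. In that case $\val{y_1y_2}\leq\val{WU}-1$, and therefore
\begin{equation*}
e<\bigl(\val{WU}-1\bigr)q^{m-2K}+(q^{K+1}-1)q^{m-3K-1}=E-r-q^{m-3K-1}.
\end{equation*}
This proves \eqref{lacunary}.

{\bf Step 3.} Put $\psi=f_{WU}/f_U$ and $M=q^{K^2-K}$. We prove that $\psi$ is an $M$-th power in $\F_{q^m}(x)$.

Let $t=1/x$, so that $\F_{q^m}(t)=\F_{q^m}(x)$. The degree of a rational function is the same in both variables. By \eqref{degU} and \eqref{degWU}, the function $\psi$ is not constant, has degree less than $h$, and has no pole at $t=0$. Write $\psi=\sum_{k\geq0}\psi_kt^k$.

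The polynomials $f$ and $x^Ef_U$ have the same leading term. Hence
\begin{equation*}
g=\frac{f}{x^Ef_U}=\prod_{a\in A}(1-at)^{\mu(a)},
\end{equation*}
where $A$ is the set of nonzero roots of $f\cdot f_U$ in a splitting field $\F$, and $\mu(a)$ is the multiplicity of $a$ in $f$ minus its multiplicity in $f_U$. By \eqref{fewroots} and \eqref{degU},
\begin{equation*}
|A\setminus\F_{q^m}|\leq\Delta+\deg f_U\leq h.
\end{equation*}
The assumption $j\geq2K^2+K-1$ gives $hM\leq q^{m-K^2-3K+1}\leq q^{m-3K-1}$. Dividing \eqref{lacunary} by $x^Ef_U$, we therefore find that
\begin{equation}\label{gpsi}
g\equiv1+t^r\psi\pmod{t^{r+hM}}.
\end{equation}

We check the remaining hypotheses of Lemma~\ref{key} with $l=2K$. Clearly $1\leq r_0<q^{2K}$, and $M\mid r$ because $m\geq K^2+K$. We also have $pr_0\geq q$. This is obvious for $q=2$, while for $q\geq3$ it follows from $\val{U}\leq(q^K-1)/(q-1)\leq q^K/2$. Consequently,
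\begin{equation*}
M^2q^{2K}h=q^{m+2K^2-K-j}\leq q^{m-2K+1}\leq pr,
\end{equation*}
which is \eqref{size}. Lemma~\ref{key} and \eqref{gpsi} now show that $\psi_k=0$ for all $k<hM$ with $M\nmid k$. Since $2\deg\psi<2h\leq hM$, Lemma~\ref{power} implies that $\psi$ is an $M$-th power.

{\bf Step 4.} As $\psi$ is not constant, there is a largest integer $s$ such that
\begin{equation*}
\psi=\varphi^{q^s}\quad\text{for some }\varphi\in\F_{q^m}(x).
\end{equation*}
By Step~3, $s\geq K^2-K$. On the other hand, $q^s\leq\deg\psi<h$, so $s<m-K-j$ and hence $s+2K+1\leq m$. All words used below thus have length at most $m$.

Let $i$ be the residue of $s$ modulo $K$, with $0\leq i\leq K-1$. Then $s\geq K^2-K+i\geq i(K+1)$, so $s=i(K+1)+\kappa K$ for some integer $\kappa\geq0$. Define
\begin{equation*}
v_b=(W0)^iW^b\qquad(0\leq b\leq\kappa+1).
\end{equation*}
Then $|v_\kappa|=s$ and $v_bW=v_{b+1}$. Applying Lemma~\ref{words}, part 3), to the relation $f_{WU}=\varphi^{q^s}f_U$ gives
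\begin{equation}\label{chain}
f_{v_{b+1}U}=\varphi^{q^{s-|v_b|}}f_{v_bU}\quad\text{for all }0\leq b\leq\kappa.
\end{equation}
By \eqref{prefix}, the word $v_1U=(W0)^iWU$ is a factor of $[\deg f]_q$, so $f_{v_1U}\neq0$. Since $\varphi\neq0$, it follows from \eqref{chain} that $f_{v_bU}\neq0$ for all $0\leq b\leq\kappa+1$. The case $b=\kappa$ of \eqref{chain} now reads
\begin{equation}\label{phi}
\varphi=\frac{f_{v_{\kappa+1}U}}{f_{v_\kappa U}}.
\end{equation}

Let $y$ be either of the words $v_\kappa U$ and $v_{\kappa+1}U$. If $i\geq1$, then $y$ begins with $W01$. If $i=0$, then $\kappa\geq K-1\geq1$, and $y$ begins with $W1$. Observe also that
\begin{equation*}
1W\geq U0.
\end{equation*}
Indeed, equality holds if $U=1^K$. Otherwise $U$ and $W$ both begin with $1^a0$ for some $a$ with $1\leq a\leq K-2$, whereas $1W$ begins with $1^{a+1}$. It follows that $1W1>U00$ and $1W01>U000$. By \eqref{prefix}, for every digit $c\geq1$ the word $cy$ therefore exceeds the prefix of $[\deg f]_q$ of the same length. Hence $f_{cy}=0$ by Lemma~\ref{words}, part 1), and \eqref{decomp} with words $v$ of length one reduces to
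\begin{equation*}
f_y=f_{0y}^{\,q}.
\end{equation*}

Thus the numerator and the denominator in \eqref{phi} are both $q$-th powers. So $\varphi$ is a $q$-th power, which contradicts the maximality of $s$. We conclude that every nonzero codeword of $\C_{(q,m,\delta)}$ has weight greater than $\delta+q^{m-\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainth}]
Apply Theorem~\ref{general} with $U=11$, $W=10$ and $j=9$. Then $\ell=28$, $\ell+K+1=31$, and
\begin{equation*}
P=11\;0^9\;1001011\;0^9\;1.
\end{equation*}
This word has its ones in the positions $1,2,12,15,17,18$ and $28$. The integer $\delta$ in Theorem~\ref{mainth} therefore satisfies $[n-\delta]_q=P\,0^{m-28}$. This proves \eqref{maineq} and the lower bound on $\Gamma_q(m)$.

The upper bound comes from a standard construction. Let $2\leq\delta'\leq n$, and put $a=\lfloor(n-\delta')/q^{m-1}\rfloor\leq q-1$. Choose distinct elements $b_1,\ldots,b_a\in\F_q^*$, and let $\mathrm{Tr}(x)=x+x^q+\cdots+x^{q^{m-1}}$. The polynomial $\prod_{i=1}^a(\mathrm{Tr}(x)-b_i)$ maps $\F_{q^m}$ into $\F_q$, has degree $aq^{m-1}\leq n-\delta'$, and has exactly $aq^{m-1}$ roots in $\F_{q^m}^*$. By Proposition~\ref{MS},
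\begin{equation*}
d(\C_{(q,m,\delta')})\leq n-aq^{m-1}<\delta'+q^{m-1}\leq d_B(\C_{(q,m,\delta')})+q^{m-1}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dense}]
1) We have $1\leq n-\delta_0\leq n/(q-1)$, and $[n-\delta_0]_q$ is the largest of its cyclic shifts by \eqref{db}. Hence this word begins with $1$ and has all its digits in $\{0,1\}$. Let $U$ be obtained from its first $k$ digits by deleting the trailing zeros. If only the digit $1$ remains, take $U=10^{k-2}1$ instead. In both cases $U$ is admissible, of length $K\leq k$; in the first case, \eqref{adm} follows by comparing $[n-\delta_0]_q$ with its cyclic shifts.

Apply Theorem~\ref{general} with $j=2k^2+k-1$. Then $\ell\leq5k^2+5k-2$ and $m\geq\ell+K+1$. The code with $[n-\delta]_q=P\,0^{m-\ell}$ has $d_B=\delta$ and $d-d_B>q^{m-5k^2-5k+2}$. The values of the prefixes of length $k$ of $[n-\delta]_q$ and $[n-\delta_0]_q$ differ by at most one, so $|\delta-\delta_0|<2q^{m-k}$.

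2) Choose $K\geq2$ with $1/K<\varepsilon$, and take $U=1^K$ and $j=2K^2+K-1$. Let $T$ be any binary word of length $\tau=m-\ell-K-1$ that has a zero in its last position and in every position divisible by $K$. Define $\delta$ by $[n-\delta]_2=P\,0^{K+1}\,T$. The cyclic shifts of this word starting at the positions $2,\ldots,\ell$ are smaller than the word itself by Step~1 above. Those starting later have a zero among their first $K$ digits, so they are smaller too. Hence $d_B(\C_{(2,m,\delta)})=\delta$ by \eqref{db}, and Theorem~\ref{general} gives $d-d_B>2^{-\ell}n$. Different words $T$ give different Bose distances, and so different codes. There are at least $2^{(1-1/K)\tau-1}$ choices of $T$, which exceeds $n^{1-\varepsilon}$ for large $m$.
\end{proof}

\section{Conclusion and Remarks}\label{conclusion}
For every fixed $q$, the largest difference between the minimum distance and the Bose distance of a primitive narrow-sense BCH code has the same order as the length. This settles the order of growth asked for in \cite{ZYZYX2026}. We have not determined the exact value of $\Gamma_q(m)$, nor the exact minimum distances of the codes in Theorem~\ref{general}, and we do not expect the constant $q^{-28}$ to be sharp. It would be interesting to find $\limsup_{m\to\infty}\Gamma_q(m)/q^m$, even for $q=2$.

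Two further questions remain. For $q\geq3$, Corollary~\ref{dense} covers only Bose distances of size at least $\frac{q-2}{q-1}n$, because Step~4 needs the leading digit of $U$ to be $1$; we do not know whether this restriction can be removed. For $q=2$, the corollary produces $n^{1-\varepsilon}$ codes with a linear gap, but it does not decide whether $d>d_B$ holds for most primitive narrow-sense BCH codes of a given large length.

\end{document}
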